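\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\CA{{\mathcal A}}
\def\CB{{\mathcal B}}
\def\CD{{\mathcal D}}
\def\CL{{\mathcal L}}
\def\CO{{\mathcal O}}
\def\CP{{\mathcal P}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{center}
{\bf KANI--ROSEN COMPLEXES FOR CRITICAL GROUPS OF GRAPHS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every harmonic action of a dihedral group on a finite connected graph, we place the critical groups of the graph and its quotients in a four-term complex, and we compute its homology from the vertex stabilizers alone. This removes the hypotheses of a theorem of Glass and Merino and corrects its conclusion. We then show that every Kani--Rosen relation, for every finite group, is realized by a complex of critical groups whose homology depends only on the stabilizers of vertices and edges. We also determine the primes at which such a relation always gives an isomorphism.
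\end{abstract}

\section{Introduction}

The critical group $\Jac(G)$ of a graph behaves in many ways like the Jacobian of a curve, with harmonic group actions playing the part of Galois covers \cite{BN,Corry}. For curves, the Jacobians of the quotients by different subgroups are related by a theorem of Kani and Rosen \cite{KR}. Let a finite group $\Gamma$ act on a curve or graph $X$. For a finite $\Gamma$-set $S=\bigsqcup_i\Gamma/H_i$, write $\Jac(X;S)=\bigoplus_i\Jac(X/H_i)$. An element $S-S'$ of the Burnside ring of $\Gamma$ is a \emph{Brauer relation} if $\QQ[S]\cong\QQ[S']$ as representations.

\begin{theorem}[Kani--Rosen]\label{T:KR}
If $X$ is a curve and $S-S'$ is a Brauer relation, then $\Jac(X;S)$ and $\Jac(X;S')$ are isogenous.
\end{theorem}

Let $D_n$, $n\ge2$, be the dihedral group generated by reflections $\sigma_1$ and $\sigma_2$, and let $C=\langle\sigma_2\sigma_1\rangle$ be its rotation subgroup, of order $n$. For this group, Theorem \ref{T:KR} compares $\Jac(X)\oplus\Jac(X/D_n)^2$ with the Jacobians of $X/\sigma_1$, $X/\sigma_2$ and $X/C$. Glass and Merino \cite{GM} sought an analogue for graphs by studying the sum of the pullback maps
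\[\Phi:\Jac(G/\sigma_1)\oplus\Jac(G/\sigma_2)\oplus\Jac(G/C)\longrightarrow\Jac(G).\]
Their Theorem 1.3 assumes that $n$ is odd, that all vertex orbits have size $n$ or $2n$, and that $G/D_n$ is a tree. It asserts that the direct sum is then a subgroup of $\Jac(G)$ with quotient $\ZZ/n\ZZ$. (All our references to \cite{GM} are to the arXiv version.) The resulting formula for $|\Jac(G)|$ is correct, but the embedding need not exist.

\begin{example}\label{E:rook}
Let $G=K_3\,\square\,K_3$, with vertex set $(\ZZ/3\ZZ)^2$. Put $\sigma_1(i,j)=(-i,-j)$ and $\sigma_2(i,j)=(1-i,-j)$. This is a harmonic action of $D_3$ with orbits of sizes $3$ and $6$, and $G/D_3$ is a single edge. We will see in Section \ref{S:products} that the three summands have $3$-ranks $2$, $2$ and $1$, while $\Jac(G)$ has $3$-rank $4$.
\end{example}

The difficulty lies in \cite[Theorem 5.2]{GM}: a sum of three pullbacks can be principal without being a sum of three principal pullbacks. The sequel by Glass \cite{Glass} allows for this and treats all harmonic $D_n$-actions. Its main theorem gives an isomorphism of Sylow $p$-subgroups for $p\nmid2n$, and a relation between their orders for $p\mid2n$. Dana and Jekel \cite{DJ} decompose an extended critical group of a circulant graph, by a method that also applies to other graphs with dihedral symmetry. For other groups, relations among the orders of the critical groups are due to Hammer, Mattman, Sands and Valli\`eres \cite{HMSV} and to Mizuno \cite{M1,M2}, whose second paper covers ramified covers with any finite group.

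Our first theorem relates the groups themselves, at every prime, with no condition on $n$, the orbits or the quotient. The key change is to use the pushforward to $G/C$ in place of the pullback from it.

\begin{theorem}\label{T:dihedral}
Let $D_n$ act harmonically on a finite connected graph $G$. Let $V_0$ be a set of representatives for the vertex orbits, and let $I_v$ be the stabilizer of $v$. There is a complex
\[0\to\Jac(G/D_n)\to\Jac(G/\sigma_1)\oplus\Jac(G/\sigma_2)\to\Jac(G)\to\frac{\Jac(G/C)}{\Jac(G/D_n)}\to0\]
whose maps are the pullbacks $x\mapsto(x,-x)$ and $(x,y)\mapsto x+y$, followed by pushforward. It is exact at the first and last terms. Let $\mu:\bigoplus_{v\in V_0}(I_v\cap C)\to C$ be the product map. Then the homology groups at the second and third terms are, respectively,
\[U\cong\ker\mu\qquad\text{and}\qquad W\cong\coker\mu\ \oplus\bigoplus_{v\in V_0,\ I_v\subseteq C}I_v.\]
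\end{theorem}

The following special case replaces \cite[Theorem 1.3]{GM}, and it holds for even $n$ as well.

\begin{corollary}
If no nontrivial rotation fixes a vertex and $G/D_n$ is a tree, then $\Jac(G)$ has a filtration with successive quotients
\[\Jac(G/\sigma_1)\oplus\Jac(G/\sigma_2),\qquad\ZZ/n\ZZ,\qquad\Jac(G/C).\]
\end{corollary}

Our second theorem extends this phenomenon to the full range of Theorem \ref{T:KR}. The \emph{inertia type} of an action consists of two multisets of conjugacy classes of subgroups: the stabilizers of the non-free vertex orbits and those of the non-free edge orbits.

\begin{theorem}\label{T:general}
Let $S-S'$ be a Brauer relation for a finite group $\Gamma$. There are finite $\Gamma$-sets $S_0,\dots,S_\ell$ with $\sum_i(-1)^iS_i=S-S'$ such that every finite connected graph $G$ with a harmonic $\Gamma$-action carries a complex
\[0\to\Jac(G;S_\ell)\to\dots\to\Jac(G;S_1)\to\Jac(G;S_0)\to0\]
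with the following properties.
\begin{enumerate}[(1)]
\item On Sylow $p$-subgroups, the maps are $\ZZ_p$-linear combinations of composites of pullbacks, pushforwards and translations by $\Gamma$. The coefficients do not depend on $G$.
\item The homology groups are killed by $|\Gamma|$, and up to isomorphism they depend only on the inertia type of $G$.
\end{enumerate}
\end{theorem}

Theorem \ref{T:complex} describes this homology. Unlike the dihedral complex, the general one comes from an existence argument, and some of its terms may cancel in the alternating sum. Our last theorem shows that the complex cannot in general be replaced by a single map with bounded kernel and cokernel.

\begin{theorem}\label{T:iso}
Let $S-S'$ be a Brauer relation and $p$ a prime. If $\FF_p[S]\cong\FF_p[S']$ as $\Gamma$-modules, then $\Jac(G;S)$ and $\Jac(G;S')$ have isomorphic Sylow $p$-subgroups for every harmonic action. Otherwise the difference between their $p$-ranks is unbounded, even for actions that are free on vertices and edges.
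\end{theorem}

The first assertion is the analogue of known results for class groups \cite{Boltje} and for curves \cite{Prasad}; our contribution is the converse.

Section \ref{S:notation} fixes notation. Sections \ref{S:sums} and \ref{S:homology} prove Theorem \ref{T:dihedral}, and Section \ref{S:Phi} uses it to describe the kernel and cokernel of $\Phi$. Sections \ref{S:complexes} and \ref{S:Brauer} treat arbitrary groups. We close with examples, one of which explains the $p$-adic coefficients in Theorem \ref{T:general}.

\section{Notation and Preliminaries}\label{S:notation}

Graphs are finite, connected and loopless, and may have multiple edges. Let $V$ be the vertex set of $G$, and let $\CD\subset\ZZ[V]$ be the group of divisors of degree zero. The Laplacian $L:\ZZ[V]\to\CD$ is given by $Lv=\sum(v-w)$, summed over the directed edges $v\to w$. Its kernel is generated by $\mathbf1=\sum_vv$. We write $\CL$ for its image, so that $\Jac(G)=\CD/\CL$.

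An action of $\Gamma$ on $G$ is \emph{harmonic} if it is free on directed edges, as in \cite{Glass}. An involution is allowed to reverse an edge. For $H\le\Gamma$, the vertices and edges of $G/H$ are the $H$-orbits, with loops discarded. Put $N_H=\sum_{h\in H}h$. The pullback of the vertex $Hv$ of $G/H$ is $N_Hv$, and the pushforward of $v$ is $Hv$. We write $M^H$ and $M_H$ for the invariants and coinvariants of a module $M$.

\begin{lemma}\label{L:basic}
Let $\Gamma$ act harmonically on $G$, and let $H\le\Gamma$.
\begin{enumerate}[(a)]
\item If $K\le I_v$, then $Lv=N_K\delta$ for some $\delta\in\CD$.
\item If $Lf$ is $H$-invariant, then so is $f$.
\item The pullbacks of degree zero divisors on $G/H$ form the group $N_H\CD$. It consists of the $H$-invariant $\delta\in\CD$ such that $|H\cap I_v|$ divides $\delta(v)$ for all $v$.
\item The pullbacks of principal divisors form the group $L(\ZZ[V]^H)=\CL^H$. Hence pullback identifies $\Jac(G/H)$ with $N_H\CD/\CL^H=N_H\Jac(G)$, and pushforward becomes $N_H$.
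\end{enumerate}
\end{lemma}

\begin{proof}
The group $K$ permutes the directed edges $v\to w$ freely. Summing $v-w$ over representatives of the orbits gives the divisor $\delta$ in (a). In (b), each $hf-f$ is a multiple of $\mathbf1$ of degree zero, so it vanishes. Part (c) follows from the formula for the pullback of a vertex.

For (d), construct $\delta$ as above with $K=H\cap I_v$. The $K$-orbits of edges $v\to w$ with $w\notin Hv$ correspond to the edges of $G/H$ leaving $Hv$, and the other orbits contribute nothing to $N_H\delta$. So the Laplacian of the vertex $Hv$ pulls back to
\[N_H\delta=\sum_{h\in H/K}hLv=L\Big(\sum_{w\in Hv}w\Big).\]
These divisors generate $L(\ZZ[V]^H)$, which equals $\CL^H$ by (b). In particular $\CL\cap N_H\CD=\CL^H$.
\end{proof}

\section{Sums of Pullbacks}\label{S:sums}

Until the end of Section \ref{S:Phi} we take $\Gamma=D_n$ and $\rho=\sigma_2\sigma_1$. Set
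\[\CP_0=N_\Gamma\CD,\qquad\CP_1=(1+\sigma_1)\CD,\qquad\CP_2=(1+\sigma_2)\CD,\qquad\CP_3=N_C\CD,\]
and let $J_i$ be the image of $\CP_i$ in $J=\Jac(G)$. By Lemma \ref{L:basic}, these are the Jacobians of the four quotients. Let $k_v=|I_v\cap C|$, and let $\kappa$ be the least common multiple of the $k_v$. Let $T$ be the set of $v\in V_0$ with $I_v\subseteq C$. For each $v\in V_0\setminus T$, choose an integer $m_v$ with $\rho^{m_v}\sigma_1\in I_v$.

\begin{definition}
Let $A$ be the abelian group with generators $\theta$ and $e_v$ $(v\in V_0)$ and relations
\[(n/\kappa)\theta=0,\qquad 2e_v=m_v\theta\quad(v\in V_0\setminus T).\]
Let $A^0$ be the subgroup of index two in which the coefficients of the $e_v$ have even sum. Define $\lambda:\ZZ[V]\to A$ by
\[\lambda(\rho^iv)=i\theta+e_v,\qquad\lambda(\rho^i\sigma_1v)=i\theta-e_v\qquad(v\in V_0).\]
\end{definition}

To see that $\lambda$ is well defined, let $\Gamma$ act on the set $A$ by $\sigma_1x=-x$ and $\rho x=x+\theta$. The relations ensure that $I_v$ fixes $e_v$. The element $\theta$ has order exactly $n/\kappa$, since each remaining relation involves its own generator $e_v$.

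The first half of the next theorem is a form of the description of $\CP_1+\CP_2$ in \cite{GM,Glass}.

\begin{theorem}\label{T:sum}
The map $\lambda$ induces an isomorphism $\CD/(\CP_1+\CP_2)\cong A^0$. For $\delta\in\CD$, we have $N_C\delta\in\CP_0$ if and only if $\lambda(\delta)\in\langle\theta\rangle$. Thus $N_C$ identifies $A^0/\langle\theta\rangle$ with $\CP_3/\CP_0$.
\end{theorem}

\begin{proof}
Let $A'$ be the quotient of $\ZZ[V]\oplus\ZZ\theta$ by the elements $w+\sigma_1w$ and $w+\sigma_2w-\theta$ for $w\in V$. Then $\lambda$ induces a map $A'\to A$. In $A'$ we have $\sigma_1w=-w$ and $\rho w=w+\theta$. Hence $A'$ is generated by $\theta$ and $V_0$, with $(n/k_v)\theta=0$ for all $v$ and $2v=m_v\theta$ for $v\in V_0\setminus T$. Since $\gcd_v(n/k_v)=n/\kappa$, the rule $e_v\mapsto v$ defines an inverse, and $A'\cong A$.

It follows that $\delta\in\CD$ lies in $\ker\lambda$ exactly when $\delta=(1+\sigma_1)a+(1+\sigma_2)b$ for some divisors $a,b$ with $\deg b=0$. This forces $\deg a=0$, so $\CD\cap\ker\lambda=\CP_1+\CP_2$. The group $\lambda(\CD)\subseteq A^0$ contains $\theta=\lambda(\rho w-w)$. It also contains the image of every divisor of even degree, since $\lambda(w+\sigma_1w)=0$. Hence $\lambda(\CD)=A^0$.

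Finally, $\CP_0=N_C(\CP_1+\CP_2)$, and the kernel of $N_C$ on $\ZZ[V]$ is $(\rho-1)\ZZ[V]$. So $N_C\delta\in\CP_0$ if and only if $\delta\in\CP_1+\CP_2+(\rho-1)\ZZ[V]$. This group is the preimage of $\langle\theta\rangle$ in $\CD$.
\end{proof}

The next lemma lets us pass from divisors to their classes.

\begin{lemma}\label{L:firing}
We have $\ZZ[V]=\ZZ[V]^{\sigma_1}+\ZZ[V]^{\sigma_2}+\ZZ[T]$. If $f\in\ZZ[T]$ and $Lf\in\CP_1+\CP_2$, then $f=0$.
\end{lemma}

\begin{proof}
Modulo the first two summands we have $\sigma_iw\equiv-w$, so any two vertices in an orbit agree up to sign. Every reflection is conjugate to $\sigma_1$ or $\sigma_2$. The orbit of each $v\in V_0\setminus T$ therefore contains a vertex fixed by $\sigma_1$ or $\sigma_2$, and that vertex is congruent to zero. This proves the first claim.

If $Lf\in\CP_1+\CP_2$, then $LN_Cf\in\CP_0$, so $N_Cf$ is $\Gamma$-invariant by Lemma \ref{L:basic}(b). For $f\in\ZZ[T]$ and $v\in T$, the coefficient of $N_Cf$ is $k_vf(v)$ at $v$ and zero at $\sigma_1v$. Hence $f=0$.
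\end{proof}

\section{Homology of the Dihedral Complex}\label{S:homology}

In our notation, the sequence in Theorem \ref{T:dihedral} is
\[0\to J_0\to J_1\oplus J_2\to J\xrightarrow{N_C}J_3/J_0\to0.\]
It is a complex because $N_C(1+\sigma_i)=N_\Gamma$, and it is exact at both ends by Lemma \ref{L:basic}(d). The next two theorems compute the remaining homology and so complete the proof of Theorem \ref{T:dihedral}.

\begin{theorem}\label{T:U}
The group $U=(J_1\cap J_2)/J_0$ is isomorphic to $\ker\mu$.
\end{theorem}

\begin{proof}
Suppose that $\delta_1\in\CP_1$ and $\delta_2\in\CP_2$ have the same class in $J$. By Lemma \ref{L:firing}, $\delta_1-\delta_2=L(f_1-f_2+f)$ with $f_i\in\ZZ[V]^{\sigma_i}$ and $f\in\ZZ[T]$. Since $Lf_i\in\CP_i$, the same lemma gives $f=0$. The class is therefore represented by $\delta_1-Lf_1=\delta_2-Lf_2\in\CP_1\cap\CP_2$. Also $\CP_1\cap\CP_2\cap\CL=\CL^\Gamma\subseteq\CP_0$, so
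\[U\cong(\CP_1\cap\CP_2)/\CP_0.\]

By Lemma \ref{L:basic}(c), $\CP_1\cap\CP_2$ consists of the $\Gamma$-invariant divisors $\delta$ of degree zero that are even on $V_0\setminus T$. Write $\delta(v)=a_v$ for $v\in T$ and $\delta(v)=2a_v$ for $v\in V_0\setminus T$. The degree condition is $\sum_v(n/k_v)a_v=0$, and $\delta\in\CP_0$ exactly when $k_v\mid a_v$ for all $v$. Thus $\delta\mapsto(\rho^{a_vn/k_v})_v$ embeds $U$ in $\ker\mu$.

Conversely, an element of $\ker\mu$ is given by integers $a_v$ with $\sum_v(n/k_v)a_v\equiv0\pmod n$. Changing one $a_v$ by a multiple of $k_v$ makes this sum zero, so the embedding is onto.
\end{proof}

\begin{theorem}\label{T:W}
The group $Q=J/(J_1+J_2)$ is isomorphic to $A^0/\langle\lambda(Lv):v\in T\rangle$. The kernel $W$ of $N_C:Q\to J_3/J_0$ is isomorphic to $\ZZ/(n/\kappa)\ZZ\oplus\bigoplus_{v\in T}\ZZ/k_v\ZZ$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:firing}, $\CP_1+\CP_2+\CL=\CP_1+\CP_2+L\ZZ[T]$. Theorem \ref{T:sum} now gives the presentation of $Q$.

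For $v\in T$, use Lemma \ref{L:basic}(a) to write $Lv=N_{I_v}\delta_v$ with $\delta_v\in\CD$, and put $u_v=\lambda(\delta_v)$. Since $\lambda(\rho\delta)=\lambda(\delta)$ for $\delta\in\CD$, we have $\lambda(Lv)=k_vu_v$.

The group $\ZZ[V]^C$ is generated by $\ZZ[V]^\Gamma$ and the sums $\sum_{w\in Cv}w$ for $v\in T$. The Laplacian takes $\ZZ[V]^\Gamma$ into $\CP_0$ and takes these sums to the divisors $N_C\delta_v$. Theorem \ref{T:sum} therefore identifies $J_3/J_0=\CP_3/(\CP_0+\CL^C)$ with $A^0/\langle\theta,u_v:v\in T\rangle$. Hence
\[W\cong\langle\theta,u_v:v\in T\rangle\big/\langle k_vu_v:v\in T\rangle.\]
It remains to see that the $u_v$ are linearly independent modulo $\theta$. Suppose that $\sum c_vu_v\in\langle\theta\rangle$, and let $f=\sum(n/k_v)c_vv$. Then $\lambda(Lf)=n\sum c_vu_v=0$, so $Lf\in\CP_1+\CP_2$. Lemma \ref{L:firing} gives $f=0$.
\end{proof}

Taking orders, we get $|J|\,|J_0|^2\prod_{v\in V_0\setminus T}k_v=n\,|J_1|\,|J_2|\,|J_3|$, in agreement with \cite[Theorem 1.1]{Glass}.

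\section{Kernel and Cokernel of the Sum Map}\label{S:Phi}

The kernel of $\Phi$ always contains $\{(x,y,z)\in J_0^3:x+y+z=0\}\cong J_0^2$. Let $E$ be the quotient of $\ker\Phi$ by this subgroup, and let $Q[n]$ be the $n$-torsion of the group $Q$ presented in Theorem \ref{T:W}.

\begin{theorem}\label{T:Phi}
For every harmonic action of $D_n$, we have $\coker\Phi\cong Q/nQ$, and there is an exact sequence
\[0\to U\to E\to Q[n]/W\to0.\]
\end{theorem}

\begin{proof}
For $x\in J$ we have $\sigma_ix\equiv-x$ modulo $J_1+J_2$. Thus $\rho$ acts trivially on $Q$, and $N_C$ acts as $n$. Let $\iota:J_3/J_0\to Q$ be induced by inclusion. Its composite with the surjection $N_C:Q\to J_3/J_0$ is multiplication by $n$. Therefore $\coker\Phi=\coker\iota=Q/nQ$ and $\ker\iota\cong Q[n]/W$.

The map $(x,y,z)\mapsto z$ induces a surjection $E\to\ker\iota$. Each element of its kernel is represented by a triple $(x,-x,0)$ with $x\in J_1\cap J_2$. Such a triple is trivial in $E$ exactly when $x\in J_0$.
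\end{proof}

\begin{corollary}\label{C:matrix}
Suppose that no nontrivial rotation fixes a vertex. Then $\coker\Phi\cong\ZZ/n\ZZ\oplus E$. If $n$ is also odd, then $E$ is isomorphic to the kernel of
\[(\ZZ/n\ZZ)^T\longrightarrow A/nA\cong(\ZZ/n\ZZ)^{|T|+1},\qquad v\mapsto\lambda(Lv).\]
\end{corollary}

\begin{proof}
Here $U=0$ and $W\cong\ZZ/n\ZZ$. A cyclic subgroup of order $n$ in a finite abelian group killed by $n$ is a direct summand, so $Q/nQ\cong Q[n]\cong W\oplus E$.

For odd $n$, the module $A^0/nA^0=A/nA$ is free over $\ZZ/n\ZZ$ on $\theta$ and the $e_v$ with $v\in T$. The displayed map has cokernel $Q/nQ$. By the Smith normal form, this cokernel is isomorphic to the direct sum of $\ZZ/n\ZZ$ and the kernel. Cancelling $\ZZ/n\ZZ$ finishes the proof.
\end{proof}

Under the hypotheses of \cite[Theorem 1.3]{GM}, then, $\Phi$ is injective with cokernel $\ZZ/n\ZZ$ exactly when this matrix is injective modulo $n$.

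\section{Complexes of Jacobians}\label{S:complexes}

Now let $\Gamma$ be any finite group, and let $R$ be $\ZZ$ or $\ZZ_p$. A \emph{permutation lattice} is an $R\Gamma$-module $P\cong R[S]$, where $S$ is a finite $\Gamma$-set. Tensor products in this section are over $\ZZ$ and carry the diagonal action. We identify the dual $\CD^*$ with $\ZZ[V]/\ZZ\mathbf1$ by the standard inner product, so that $L$ gives an isomorphism $\CD^*\to\CL$.

\begin{definition}
For a permutation lattice $P$, put
\[\CA(P)=(P\otimes\CD^*)^\Gamma,\quad\CB(P)=N_\Gamma(P\otimes\CD),\quad\Jac(G;P)=N_\Gamma(P\otimes\Jac(G)).\]
\end{definition}

These are additive functors of $P$. If $P=R[\Gamma/H]$ and $M$ is a $\ZZ\Gamma$-module, then taking the coefficient of the trivial coset identifies $(P\otimes M)^\Gamma$ with $R\otimes M^H$, and $N_\Gamma(P\otimes M)$ with $R\otimes N_HM$. Lemma \ref{L:basic}(d) therefore gives $\Jac(G;R[S])=R\otimes\Jac(G;S)$, together with a natural exact sequence
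\begin{equation}\label{E:ses}
0\to\CA(P)\xrightarrow{L}\CB(P)\to\Jac(G;P)\to0.
\end{equation}
For $K\le H$, the projection $R[\Gamma/K]\to R[\Gamma/H]$ induces pushforward, and its transpose induces pullback. By the double coset description of homomorphisms, every map of permutation lattices is a linear combination of composites of these maps and translations.

The first two terms of \eqref{E:ses} can be written in terms of stabilizers:
\begin{equation}\label{E:local}
\CA(P)\cong\coker\Big(P^\Gamma\to\bigoplus_{v\in V_0}P^{I_v}\Big),\qquad
\CB(P)\cong\ker\Big(\bigoplus_{v\in V_0}P_{I_v}\to P_\Gamma\Big).
\end{equation}
The first formula holds because $(P\otimes\ZZ[V])^\Gamma\to\CA(P)$ is onto, by Lemma \ref{L:basic}(b). For the second, $N_\Gamma$ is injective on the coinvariants of the permutation lattice $P\otimes\ZZ[V]$. Hence $\CB(P)$ is isomorphic to the image of $(P\otimes\CD)_\Gamma$ in $(P\otimes\ZZ[V])_\Gamma$, which is the stated kernel.

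\begin{theorem}\label{T:complex}
Let $P$ be a bounded complex of permutation lattices.
\begin{enumerate}[(a)]
\item If $P$ is exact, then the homology of $\Jac(G;P)$ is killed by $|\Gamma|$ and depends only on $P$ and the inertia type of $G$.
\item Let $P$ be exact. If no edge of $G$ is reversed, or $2$ is invertible in $R$, or $P^\Gamma$ is exact, then
\[H_i(\Jac(G;P))\cong H_i(\CB(P))\oplus H_{i-1}(\CA(P)).\]
\item If $P$ is not exact, then the homology of $\Jac(G;P)$ has unbounded order as $G$ ranges over actions that are free on vertices and edges.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $P$ is exact, and hence contractible as a complex of $R$-modules. Summing the $\Gamma$-conjugates of a contraction shows that multiplication by $|\Gamma|$ is null-homotopic over $R\Gamma$. So $|\Gamma|$ kills the homology of $\Jac(G;P)$.

Let $M$ be a $\ZZ\Gamma$-lattice. Call a map $M\to\CD$ a \emph{norm} if it equals $\sum_gg\phi g^{-1}$ for some $\ZZ$-linear map $\phi$. A norm factors through the free module $F=\ZZ\Gamma\otimes M_0$, where $M_0$ is $M$ with trivial action, by the maps $x\mapsto\sum_gg\otimes g^{-1}x$ and $g\otimes y\mapsto g\phi(y)$. The induced map $(P\otimes M)^\Gamma\to\CB(P)$ then factors through $(P\otimes F)^\Gamma=N_\Gamma(P\otimes F)$. As a complex of $R$-modules, this is a sum of copies of $P$. Thus \emph{norms induce null-homotopic maps}. By \eqref{E:ses}, $\Jac(G;P)$ has the homology of the mapping cone of $L:\CA(P)\to\CB(P)$. So only the class of $L$ modulo norms matters.

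In $\Hom(\CD^*,\CD)=\CD\otimes\CD$ we have $L=\sum(v-w)\otimes(v-w)$, summed over the edges $vw$. A free orbit of edges contributes a norm. Any other edge has stabilizer $\langle\sigma\rangle$ of order two and joins some $v$ to $\sigma v$. Its orbit contributes
\[c(\sigma,v)=\sum_{g\in\Gamma/\langle\sigma\rangle}g(a\otimes a),\qquad a=v-\sigma v.\]
Let $v'$ be any vertex, and put $a'=v'-\sigma v'$ and $u=v-v'\in\CD$. Since $a-a'=(1-\sigma)u$, $\sigma a=-a$ and $\sigma a'=-a'$, we have
\[a\otimes a-a'\otimes a'=(1+\sigma)(u\otimes a+a'\otimes u).\]
Hence $c(\sigma,v)-c(\sigma,v')$ is a norm. Fix one vertex $v$. We may replace $L$ by $c=\sum c(\sigma,v)$, with one term for each non-free edge orbit, where each $\sigma$ can be chosen freely in its conjugacy class.

The cone of $c$ is defined by the $\Gamma$-set $V$ and these involutions, without reference to the graph. Adjoining a free orbit to $V$ replaces $\CD$ by $\CD\oplus\ZZ\Gamma$ and $c$ by $c\oplus0$, which only adds exact summands to the cone. Two vertex sets of the same inertia type become isomorphic after free orbits are adjoined. This proves (a).

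For (b), it is enough to show that $L:\CA(P)\to\CB(P)$ is null-homotopic. In the first case $L$ is a norm. In the second we use the fact that $2L$ is always a norm, because $2c(\sigma,v)=N_\Gamma(a\otimes a)$. In the third, $(P\otimes\ZZ[V])^\Gamma\to\CA(P)$ is a surjection with exact kernel $P^\Gamma$. It is a quasi-isomorphism of bounded complexes of free $R$-modules, and so a homotopy equivalence. Its composite with $L$ is induced by $L:\ZZ[V]\to\CD$. This last map is the sum of $v\otimes(v-w)$ over all directed edges $v\to w$, and it is a norm because $\Gamma$ permutes the directed edges freely.

For (c), choose $i$ and a prime $p$ with $H_i(P)\otimes\FF_p\ne0$. Take a graph with $q+1$ vertex orbits on which $\Gamma$ acts freely on vertices and edges, and replace each edge by $p$ parallel edges. Then $L$ is divisible by $p$, and $P^{\oplus q}$ is a direct summand of $\CB(P)$ by \eqref{E:local}. By \eqref{E:ses}, $H_i(\Jac(G;P))$ contains the cokernel of $H_i(\CA(P))\to H_i(\CB(P))$. This cokernel maps onto $(H_i(P)\otimes\FF_p)^q$, and $q$ is arbitrary.
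\end{proof}

\section{Brauer Relations}\label{S:Brauer}

To prove Theorem \ref{T:general}, we need an exact complex for each Brauer relation. We use three known results, with $R=\ZZ_p$. Let $\mathbf K$ be the bounded homotopy category of permutation lattices, let $\mathbf K_{\rm ac}$ be its subcategory of exact complexes, and let $\mathbf D$ be the bounded derived category of finitely generated $R\Gamma$-modules.
\begin{itemize}
\item (Balmer--Gallauer; \cite[Theorem 4.3]{BG1} and \cite[Section 1]{BG2}.) The functor $\mathbf K/\mathbf K_{\rm ac}\to\mathbf D$ is fully faithful. Because $R$ is regular, its image is \emph{dense}: every object of $\mathbf D$ is a direct summand of an object in the image.
\item (Thomason \cite[Corollary 2.3]{Thomason}.) The inclusion of a dense full triangulated subcategory in an essentially small triangulated category is injective on $K_0$.
\item (Swan \cite{Swan}; see also \cite[\S39]{CR}.) Extension of scalars gives an isomorphism $G_0(\ZZ_p\Gamma)\to G_0(\QQ_p\Gamma)$ of Grothendieck groups of finitely generated modules.
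\end{itemize}

\begin{lemma}\label{L:exist}
Let $S-S'$ be a Brauer relation. There are finite $\Gamma$-sets $S_0,\dots,S_\ell$ with $\sum_i(-1)^iS_i=S-S'$ such that, for every prime $p$, there is an exact sequence of $\ZZ_p\Gamma$-modules
\[0\to\ZZ_p[S_\ell]\to\dots\to\ZZ_p[S_0]\to0.\]
\end{lemma}

\begin{proof}
First fix $p$. By Swan's theorem, $[R[S]]-[R[S']]$ vanishes in $K_0(\mathbf D)=G_0(R\Gamma)$. By the other two results, it vanishes in
\[K_0(\mathbf K/\mathbf K_{\rm ac})=\coker\big(K_0(\mathbf K_{\rm ac})\to K_0(\mathbf K)\big).\]
It is therefore the class in $K_0(\mathbf K)$ of an exact complex $P$, which after an even shift lies in nonnegative degrees.

Choose permutation bases for the terms of $P$, and let $Y$ and $Y'$ be their unions in even and in odd degrees. Since $K_0(\mathbf K)$ is the split Grothendieck group of permutation lattices, there is an isomorphism $R[Y\sqcup S'\sqcup Z]\to R[Y'\sqcup S\sqcup Z]$ for some $\Gamma$-set $Z$. Add this to $P$ as a complex in degrees $1$ and $0$. The result is exact, and the alternating sum of its bases is $S-S'$.

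It remains to make the bases independent of $p$. An isomorphism $\QQ[S']\to\QQ[S]$ restricts to an isomorphism $\ZZ_p[S']\to\ZZ_p[S]$ for all but finitely many $p$, so finitely many lists of bases suffice. Encode each list as a polynomial $\sum_iS_it^i$ over the Burnside ring. The difference of two such polynomials vanishes at $t=-1$. It therefore equals $(1+t)(F-F')$, where the coefficients of $F$ and $F'$ are actual $\Gamma$-sets. Thus two lists become equal after we add complexes of the form $R[Z]\xrightarrow{\rm id}R[Z]$. Repeating this makes all the lists equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}]
For each $p$, apply $\Jac(G;-)$ to the sequence of Lemma \ref{L:exist}. This gives a complex formed from the Sylow $p$-subgroups of the groups $\Jac(G;S_i)$. Take the direct sum over $p$. Property (1) was noted after \eqref{E:ses}, and property (2) is Theorem \ref{T:complex}(a).
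\end{proof}

\begin{proof}[Proof of Theorem \ref{T:iso}]
Over any ring, the equivariant maps between the two permutation modules have a basis indexed by the orbits on $S\times S'$. An isomorphism $\FF_p[S]\to\FF_p[S']$ therefore lifts to $\ZZ_p$, and the lift has unit determinant. Applying $\Jac(G;-)$ proves the first assertion.

Now suppose that $\FF_p[S]\not\cong\FF_p[S']$. By a theorem of Auslander \cite{Auslander}, a finite-dimensional module $N$ over a finite-dimensional algebra is determined by the numbers $\dim\Hom(Z,N)$, as $Z$ ranges over the finite-dimensional modules. Choose an $\FF_p\Gamma$-module $Z$ for which these numbers differ for $N=\FF_p[S]$ and $N=\FF_p[S']$. A presentation of $Z$ gives an $r\times s$ matrix $M$ over $\FF_p\Gamma$ with $\Hom(Z,N)=\ker(M:N^s\to N^r)$.

Form $M^*$ by transposing $M$ and inverting the group elements. On a permutation module, $M^*$ acts as the transpose of $M$. Let $\Xi$ be the block sum of $k$ copies of $\left(\begin{smallmatrix}0&M\\M^*&0\end{smallmatrix}\right)$, and put $q=k(r+s)$. For either of our two modules $N$, the nullity of $\Xi$ on $N^q$ is
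\[k\big(2\dim\Hom(Z,N)+(r-s)\dim N\big).\]
Since $|S|=|S'|$, the two nullities differ by at least $2k$.

We realize $\Xi$ inside a Laplacian. For $i<j$, write $-\Xi_{ij}=\sum_\gamma c_{ij\gamma}\gamma$ with nonnegative integers $c_{ij\gamma}$. Let $G$ have vertex set $\Gamma\times\{0,\dots,q\}$ and, for each $g\in\Gamma$, the following edges:
\begin{itemize}
\item $c_{ij\gamma}$ edges from $(g,i)$ to $(g\gamma,j)$, for $1\le i<j\le q$ and $\gamma\in\Gamma$;
\item for each $i\ge1$, a positive number of edges from $(g,i)$ to $(g,0)$, chosen independently of $g$ so that $p$ divides the degree of $(g,i)$;
\item a new edge from $(g,0)$ to $(g\gamma,0)$ for each $\gamma\ne1$.
\end{itemize}
This graph is connected, and $\Gamma$ acts freely on its vertices and edges by left multiplication on $g$.

Reduce the Laplacian of $G/H$ modulo $p$. Its principal submatrix on the vertices with $i\ge1$ is $\Xi$ acting on $\FF_p[\Gamma/H]^q$. Restoring the other $[\Gamma:H]$ rows and columns changes the nullity by at most $[\Gamma:H]$. The $p$-rank of $\Jac(G/H)$ is one less than the nullity of the full matrix. As $S$ and $S'$ have the same number of orbits, the $p$-ranks of $\Jac(G;S)$ and $\Jac(G;S')$ differ by at least $2k-2|S|$, and $k$ is arbitrary.
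\end{proof}

\section{Examples}

\subsection{A Graph with Two Fixed Vertices}

The graph in \cite[Example 1.2]{GM} is $K_{2,3}$ with every edge doubled. The group $D_3$ fixes two vertices and permutes the other three, so the action falls outside the hypotheses of that paper. The numbers $k_v$ are $3,3,1$ and $T$ is empty, so $U\cong\ZZ/3\ZZ$ and $W=0$. With the Jacobians of the quotients computed there, Theorem \ref{T:dihedral} gives the exact sequence
\[0\to\ZZ/3\ZZ\to(\ZZ/12\ZZ)^2\to\Jac(G)\to(\ZZ/2\ZZ)^2\to0.\]

\subsection{Products with a Complete Graph}\label{S:products}

Let $n\ge3$ be odd, and let $d_1,\dots,d_k$ be positive divisors of $n$. Let $Y$ have vertices $o$ and $x_j,y_j$ for $1\le j\le k$. Join $o$ once to each other vertex, and join $x_j$ to $y_j$ by $(d_j-1)/2$ edges. Let $\tau$ be the involution exchanging each $x_j$ with $y_j$. On the Cartesian product $G=K_n\,\square\,Y$, define
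\[\sigma_1(i,w)=(-i,\tau w),\qquad\sigma_2(i,w)=(1-i,\tau w)\qquad(i\in\ZZ/n\ZZ).\]
No nontrivial element fixes two vertices, so the action is harmonic. The orbits have size $n$ or $2n$, the graph $G/D_n$ is a star, and $G/C=Y$.

Take $(0,o)$ and the $(0,x_j)$ as orbit representatives, with corresponding generators $e_0$ and $e_j$ of $A$. Then $2e_0=0$ and $\lambda(L(0,x_j))=d_je_j-e_0$. Corollary \ref{C:matrix} gives
\[\ker\Phi\cong\bigoplus_j\ZZ/d_j\ZZ,\qquad\coker\Phi\cong\ZZ/n\ZZ\oplus\bigoplus_j\ZZ/d_j\ZZ.\]
Thus every finite abelian group killed by $n$ occurs as $\ker\Phi$ under the hypotheses of \cite[Theorem 1.3]{GM}. In contrast, the complex of Theorem \ref{T:dihedral} has $U=0$ and $W\cong\ZZ/n\ZZ$ throughout this family.

To rule out other embeddings, take all $d_j=n$ and work modulo a prime $p\mid n$. We have $L_G=L_{K_n}\otimes1+1\otimes L_Y$. The operator $L_{K_n}$ has rank one and square zero. Its one Jordan block of size two lies in the even functions on $\ZZ/n\ZZ$, and it vanishes on the odd functions. A block of size one contributes the nullity of $L_Y$ to that of $L_G$, and the block of size two contributes the nullity of $L_Y^2$.

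The $(-1)$-eigenspace of $\tau$ has dimension $k$, and $L_Y$ acts on it as $n=0$. On the $(+1)$-eigenspace, $L_Y$ has nullity one because $Y/\tau$ is a tree. Let $b\ge1$ be the nullity of $L_Y^2$ there. By the proof of Lemma \ref{L:basic}(d), the Laplacian of $G/\sigma_1$ has the same nullity as $L_G$ on the $\sigma_1$-invariant vectors, and $\sigma_2$ is conjugate to $\sigma_1$. So the $p$-ranks of $\Jac(G)$, $\Jac(G/\sigma_i)$ and $\Jac(G/C)$ are
\[n-3+b+(n-1)k,\qquad\frac{n-5}{2}+b+\frac{(n-1)k}{2},\qquad k.\]
The $p$-rank of the source of $\Phi$ exceeds that of its target by $k+b-2\ge k-1$. For $n=3$ and $k=1$ we have $Y=K_3$ and $b=2$, which verifies Example \ref{E:rook}.

\subsection{Finite Coxeter Groups}

The dihedral complex has an explicit counterpart in every rank. Let $\Gamma$ be a finite Coxeter group of rank $r\ge2$, with standard parabolic subgroups $\Gamma_I$ and rotation subgroup $\Gamma^+$. The Coxeter complex is a sphere, so the only homology of its augmented cochain complex
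\[\ZZ\to\bigoplus_{|I|=r-1}\ZZ[\Gamma/\Gamma_I]\to\dots\to\bigoplus_{|I|=1}\ZZ[\Gamma/\Gamma_I]\to\ZZ\Gamma\]
is the sign module at the right end. The projection $\ZZ\Gamma\to\ZZ[\Gamma/\Gamma^+]$ extends to a quasi-isomorphism from this complex to the two-term complex $\ZZ\to\ZZ[\Gamma/\Gamma^+]$. Its cone $P$ is exact. So is $P^\Gamma$, since taking invariants turns the first complex into the augmented cochain complex of a simplex and the second into an isomorphism.

Factoring out the exact subcomplex $\Jac(G/\Gamma)\to\Jac(G/\Gamma)$ of $\Jac(G;P)$ leaves
\[0\to\Jac(G/\Gamma)\to\bigoplus_{|I|=r-1}\Jac(G/\Gamma_I)\to\dots\to\Jac(G)\to\frac{\Jac(G/\Gamma^+)}{\Jac(G/\Gamma)}\to0.\]
For every harmonic action, Theorem \ref{T:complex}(b) and \eqref{E:local} give the homology of this complex in terms of the vertex stabilizers. When $r=2$ it is the complex of Theorem \ref{T:dihedral}. Four-term exact sequences of dihedral permutation modules were used earlier, in Galois cohomology, by Positselski \cite{Pos}.

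\subsection{A Relation with No Exact Integral Complex}

Lemma \ref{L:exist} is false with $\ZZ$ in place of $\ZZ_p$. By Theorem \ref{T:complex}(c), it follows that the complex in Theorem \ref{T:general} cannot always be induced by a complex of permutation lattices over $\ZZ$.

Let $K=\QQ(\sqrt{205})$ and $\CO=\CO_K[1/205]$. The element $6+\sqrt{205}$ has norm $-13^2$ and is not divisible by $13$, so it generates $\mathfrak p^2$ for a prime $\mathfrak p$ of norm $13$. This prime is not principal, because $x^2-205y^2=\pm52$ has no solution modulo $5$. The primes above $5$ and $41$ are principal, since $(15+\sqrt{205})/2$ has norm $5$ and divides $\sqrt{205}$. Hence $\mathfrak p\CO$ is not principal.

Put $\alpha=-\sqrt{205}\,(6+\sqrt{205})$ and $K'=K(\sqrt\alpha)$. The norm of $\alpha$ is $205\cdot13^2$, so $K'$ is a cyclic quartic field. As $\alpha\equiv1\pmod{4\CO_K}$, only $5$ and $41$ ramify in $K'$, and they do so tamely. Thus $K'\subseteq\QQ(\zeta)$, where $\zeta$ has order $205$. The trace from $\CO'=\CO_{K'}[1/205]$ to $\CO$ is onto, with kernel $\mathfrak p^{-1}\sqrt\alpha\,\CO$. Therefore $[\CO']\ne2[\CO]$ in $K_0(\CO)$.

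Let $\Delta$ and $\Delta'$ be the Galois groups of $\QQ(\zeta)$ over $K$ and $K'$. The group $\Gamma=\langle\zeta\rangle\rtimes\Delta$ acts by affine maps on $Z_c=\ZZ/c\ZZ$ for each $c\mid205$. In its Burnside ring, put
\[\Theta=(Z_{205}-Z_{41}-Z_5+Z_1)\,(\Delta/\Delta'-2).\]
The first factor gives the rational representation $\QQ(\zeta)$. By Galois descent $\QQ(\zeta)\otimes\QQ[\Delta/\Delta']\cong\QQ(\zeta)^2$, so $\Theta$ is a Brauer relation.

The ring $\Lambda=\ZZ[\zeta,1/205]$ is flat over the group ring $\ZZ\langle\zeta\rangle$ and is an unramified Galois extension of $\CO$. Hence $M\mapsto(\Lambda\otimes_{\ZZ\langle\zeta\rangle}M)^\Delta$ is an exact functor from $\ZZ\Gamma$-lattices to projective $\CO$-modules. It kills the terms of $\Theta$ involving $Z_c$ with $c<205$, and it sends $\Theta$ to $[\CO']-2[\CO]\ne0$. So $\Theta$ is not the alternating sum of the bases of an exact complex of permutation lattices over $\ZZ$.

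\end{document}
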